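\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newcommand{\mim}{\mathrm{mim}}
\newcommand{\DFVS}{\textsc{Directed-FVS}}

\begin{document}
\title{On the Feedback Vertex Set and Related Problems in Digraphs of Small Bi-mim-width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{feedback vertex set} of a digraph is a set of vertices that meets every directed cycle. The undirected version of the problem of finding a smallest such set is polynomial-time solvable on graphs of bounded mim-width. Jaffke, Kwon and Telle introduced a directed analogue of this parameter, the \emph{bi-mim-width}, and left open the complexity of the directed problem when it is bounded. We determine this complexity for every value of the bi-mim-width and of its linear variant.

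Digraphs of bi-mim-width at most 1 are acyclic. We show that the problem is already NP-complete on reflexive interval digraphs, which have linear bi-mim-width at most 2. On the other hand, we solve the weighted problem in time $2^{O(\sqrt n\log n)}$ on all digraphs of linear bi-mim-width 2, given the decomposition. Under the Exponential Time Hypothesis (ETH), this is optimal up to the logarithmic factor in the exponent. Both results rest on the vertex orderings with nested neighbourhoods that Francis, Hell and Jacob used for reflexive interval digraphs. The algorithm cannot be extended to any larger width: on digraphs of bi-mim-width 2, on digraphs of linear bi-mim-width 3, and on tournaments of bi-mim-width 4, the problem is APX-hard and has no $2^{o(n)}$ time algorithm under the ETH. We also show that the $r$-th power of a digraph of linear bi-mim-width 4 can have bi-mim-width $\Omega(r)$, which settles a second point left open by Jaffke, Kwon and Telle.
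\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{feedback vertex set} of an undirected graph is a set of vertices whose removal leaves a forest. Finding a smallest one is NP-hard, but it can be done in polynomial time on interval graphs, permutation graphs and many other intersection graphs. These results have a common explanation. The classes in question have bounded \emph{mim-width}~\cite{vatshelle,belmonte}, and the problem can be solved in time $n^{O(w)}$ when a decomposition of mim-width $w$ is given~\cite{jktfvs}. This is now known for a wide range of problems with acyclicity constraints~\cite{bk,bdj}.

Let $G$ be a digraph. Loops are ignored throughout, so a directed cycle has at least two vertices. A set $S\subseteq V(G)$ is \emph{acyclic} if $G[S]$ has no directed cycle, and in that case $V(G)\setminus S$ is a \emph{feedback vertex set}. We write \DFVS{} for the problem of finding a smallest feedback vertex set, and also for its decision version.

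A digraph $G$ is a \emph{reflexive interval digraph} if each vertex $v$ can be given two intersecting closed intervals $S_v$ and $T_v$ so that $(u,v)$ is an arc exactly when $S_u$ meets $T_v$. Francis, Hell and Jacob~\cite{fhj} gave efficient algorithms for kernels, absorbing sets and independent sets in these digraphs. Independently, Jaffke, Kwon and Telle~\cite{jkt} defined the \emph{bi-mim-width} and the \emph{linear bi-mim-width} of a digraph (see Section~\ref{sec:notation}). They showed that reflexive interval digraphs have linear bi-mim-width at most 2, and that directed locally checkable problems are polynomial-time solvable on decompositions of bounded bi-mim-width. Acyclicity is not locally checkable, and they left open the complexity of \DFVS{} on digraphs of bounded bi-mim-width.
\medskip

\noindent\textbf{Our results.} We show that the undirected theorem has no directed counterpart unless P${}={}$NP. The problem \DFVS{} is NP-complete on reflexive interval digraphs (Theorem~\ref{thm:interval}). This is the first width at which there is anything to solve, since digraphs of bi-mim-width at most 1 are acyclic. We further show that the problem is APX-hard, and needs exponential time under the ETH, for bi-mim-width 2 and for linear bi-mim-width 3 (Theorem~\ref{thm:ferrers}). Cycles of length two are not the cause, as the same holds for tournaments of bi-mim-width 4 (Theorem~\ref{thm:tournament}). In each case the decomposition is part of the input.
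\medskip

This leaves the question of how fast the problem can be solved for linear bi-mim-width 2. The central idea of~\cite{fhj} is to order the vertices by a point of $S_v\cap T_v$. Across every cut of this single ordering, the out-neighbourhoods are nested and so are the in-neighbourhoods. Conversely, end-points of intervals can be recovered from a suitable ordering. We carry this idea over to digraphs that need not have an interval representation.
\medskip

\noindent\textbf{Our results.} We show that a strongly connected digraph of linear bi-mim-width 2 is described by an ordering and four numbers per vertex, which behave like the end-points of $S_v$ and $T_v$ (Theorem~\ref{thm:ordering}). Such a digraph can be dense and can have long induced cycles. Nevertheless, every acyclic set in it has a planar certificate of linear size. This gives a $2^{O(\sqrt n\log n)}$ time algorithm for the weighted problem (Theorem~\ref{thm:algorithm}). Table~\ref{tab:results} shows the resulting classification.
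\medskip

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
Class & Complexity & Running time\\
\hline
bi-mim-width $\le 1$ & trivial & \\
reflexive interval digraphs & NP-complete & $2^{O(\sqrt n\log n)}$, not $2^{o(\sqrt n)}$\\
linear bi-mim-width $\le 2$ & NP-complete & $2^{O(\sqrt n\log n)}$, not $2^{o(\sqrt n)}$\\
linear bi-mim-width $\le w$, $w\ge 3$ & APX-hard & not $2^{o(n)}$\\
bi-mim-width $\le w$, $w\ge 2$ & APX-hard & not $2^{o(n)}$\\
\hline
\end{tabular}
\caption{The complexity of \DFVS{} when a decomposition is given. The lower bounds on the running time assume the ETH.}\label{tab:results}
\end{table}

The \emph{$r$-th power} $G^r$ has an arc $(u,v)$ whenever $G$ has a directed path of length at most $r$ from $u$ to $v$. In order to solve distance problems, Jaffke, Kwon and Telle~\cite{jkt} proved that $G^r$ has bi-mim-width at most $rw$ if $G$ has bi-mim-width $w$. They noted that for undirected graphs there is a bound independent of $r$, and that they could not obtain one for digraphs.
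\medskip

\noindent\textbf{Our results.} No such bound exists: the linear dependence on $r$ is necessary already for $w=4$ (Theorem~\ref{thm:power}).
\medskip

\noindent\textbf{Outline of the paper.} The rest of this section discusses earlier work and fixes notation. Section~\ref{sec:ordering} characterizes the orderings that we use, and Section~\ref{sec:algorithm} contains the algorithm. The hardness results are in Section~\ref{sec:hardness} and the result on powers is in Section~\ref{sec:power}. Section~\ref{sec:conclusion} lists some remaining questions.

\subsection{Literature survey}

The problem \DFVS{} is one of Karp's NP-complete problems~\cite{karp}. It is fixed-parameter tractable in the size of the solution~\cite{chen}, and Razgon~\cite{razgon} solved it in time $O(1.9977^n)$. We know of no earlier subexponential algorithm for digraphs of linear bi-mim-width 2. Recent work on special classes deals with digraphs of bounded degree~\cite{bai}, planar digraphs~\cite{lsx}, and locally semicomplete and quasi-transitive digraphs~\cite{modak}. Speckenmeyer~\cite{speckenmeyer} proved NP-completeness for tournaments by a reduction from vertex cover. Our reduction for tournaments is of the same kind, but it also controls the bi-mim-width, which is unbounded for tournaments in general~\cite{jkt}.

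Reflexive interval digraphs were characterized in~\cite{fhj} by six forbidden ordered patterns. We will see that their acyclic sets are the independent sets of certain families of axis-parallel rectangles that meet a diagonal line. Correa, Feuilloley, P\'erez-Lantero and Soto~\cite{correa} proved that finding a maximum independent set in such a family is NP-hard. The NP-hardness in Theorem~\ref{thm:interval} can therefore also be obtained from their result and our Corollary~\ref{cor:rect}. We give a direct reduction of linear size, which yields the lower bound on the running time as well.

Marx and Pilipczuk~\cite{mp} showed how to find $k$ disjoint polygons among $n$ in time $n^{O(\sqrt k)}$, by guessing separators of a planar structure that depends on the unknown solution. Lemma~\ref{lem:grid} uses their strategy. The new step in our algorithm is the construction of the planar structure (Lemma~\ref{lem:complete}). Even subdivisions of edges, which appear in all our reductions, go back to Poljak~\cite{poljak}. They were also used for the hardness results of~\cite{fhj}.

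\subsection{Notation}\label{sec:notation}

We denote by $n$ the number of vertices of the digraph under consideration. Two distinct vertices form a \emph{digon} if there are arcs between them in both directions. The \emph{digon graph} of $G$ is the undirected graph on $V(G)$ whose edges are the digons. We write $\tau(H)$ for the minimum size of a vertex cover of an undirected graph $H$. The left and right end-points of an interval $J$ are $l(J)$ and $r(J)$.

Let $(A,B)$ be a partition of $V(G)$, also called a \emph{cut}. We denote by $\mim(A,B)$ the largest $k$ for which there are arcs $(x_1,y_1),\ldots,(x_k,y_k)$ from $A$ to $B$ such that $(x_i,y_j)\notin E(G)$ whenever $i\ne j$. The \emph{width} of the cut is $\mim(A,B)+\mim(B,A)$. Note that $\mim(A,B)\le1$ if and only if the sets $N^+(x)\cap B$, for $x\in A$, are nested.

A \emph{branch decomposition} of $G$ is a tree of maximum degree at most 3 whose leaves are the vertices of $G$. Each edge of the tree defines a cut, and the width of the decomposition is the largest width of these cuts. The \emph{bi-mim-width} of $G$ is the least width of a branch decomposition, and the \emph{linear bi-mim-width} is the least width of one whose tree is a caterpillar. Neither increases on passing to an induced subdigraph~\cite{jkt}.

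A cut of a vertex ordering is a partition into a prefix and the remaining suffix. The width of the ordering is the largest width of its cuts. A cut with a single vertex on one side has width at most 2. Hence, for $w\ge2$, a digraph has linear bi-mim-width at most $w$ if and only if it has an ordering of width at most $w$.

The ETH states that 3-SAT on $n$ variables cannot be solved in time $2^{o(n)}$~\cite{ipz}.

\section{Ordering characterization}\label{sec:ordering}

\begin{definition}[Nested ordering]
An ordering of $V(G)$ is \emph{nested} if each of its cuts $(A,B)$ satisfies $\mim(A,B)\le1$ and $\mim(B,A)\le1$.
\end{definition}

This is the property in Observation~1 of~\cite{fhj}. It is connected to bi-mim-width in the following way.

\begin{observation}\label{obs:strong}
A digraph of bi-mim-width at most 1 is acyclic. An ordering of width at most 2 induces a nested ordering on every strong component.
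\end{observation}
\begin{proof}
If $v$ lies on a directed cycle, then the cut $(\{v\},V(G)\setminus\{v\})$ has width 2, and this cut occurs in every branch decomposition. For the second statement, note that a cut $(A,B)$ of the induced ordering of a strong component has width at most 2 and is crossed by arcs in both directions. Thus $\mim(A,B)=\mim(B,A)=1$.
\end{proof}

\begin{theorem}\label{thm:ordering}
An ordering $<$ of $V(G)$ is nested if and only if there are real numbers $a_v,b_v,c_v,d_v$, for $v\in V(G)$, such that for all $u<v$,
\begin{equation}\label{eq:numbers}
(u,v)\in E(G)\iff a_u\ge c_v\qquad\text{and}\qquad (v,u)\in E(G)\iff b_u\ge d_v .
\end{equation}
Given a nested ordering, such numbers can be found in $\{1,\ldots,2n\}$ in polynomial time.
\end{theorem}
\begin{proof}
If the numbers exist, then the out-neighbourhoods in a suffix of the vertices of the prefix are nested according to the numbers $a_u$. Their in-neighbourhoods are nested according to the numbers $b_u$. So the ordering is nested.

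Now let the ordering be nested. Construct a bipartite digraph $F$ with two vertices $v^+$ and $v^-$ for each $v\in V(G)$. For every pair $u<v$, add the arc $(v^-,u^+)$ if $(u,v)\in E(G)$, and the arc $(u^+,v^-)$ otherwise.

We claim that $F$ is acyclic. Suppose that $C$ is a shortest directed cycle of $F$. Its length is even and at least 4. It has no chord, since a chord in either direction would give a shorter directed cycle. Let $u$ be the largest vertex of $G$ such that $u^+$ lies on $C$, and let $v^-$ be the predecessor of $u^+$ on $C$. Then $v>u$, so $v^-$ is adjacent in $F$ to every vertex $w^+$ of $C$. Hence $C$ has length 4, say $C=v^-u^+z^-w^+$. This means that $w<u$ and $v,z>u$, that $(u,v),(w,z)\in E(G)$, and that $(u,z),(w,v)\notin E(G)$. The cut $(A,B)$ just after $u$ then has $\mim(A,B)\ge2$, a contradiction.

Let $a_v$ and $c_v$ be the positions of $v^+$ and $v^-$ in a topological ordering of $F$. They satisfy the first equivalence in~\eqref{eq:numbers}. Applying the same argument after reversing all arcs of $G$ gives the numbers $b_v$ and $d_v$.
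\end{proof}

For a reflexive interval digraph, these numbers are the end-points of the intervals. It is useful to pair them up differently. Write $S_v=[d_v,a_v]$ and $T_v=[c_v,b_v]$, choose $x_v\in S_v\cap T_v$, and define
$$R_v=[c_v,a_v]\times[d_v,b_v].$$
This is a closed, possibly degenerate, rectangle containing the point $(x_v,x_v)$. We call the line $y=x$ the \emph{diagonal}.

\begin{lemma}\label{lem:rect}
Every ordering of a reflexive interval digraph by non-decreasing $x_v$ is nested, and two vertices $u,v$ form a digon if and only if $R_u\cap R_v\ne\emptyset$. Every finite family of axis-parallel rectangles that meet the diagonal arises in this way from a reflexive interval digraph.
\end{lemma}
\begin{proof}
Let $x_u\le x_v$. Then $c_u$ and $d_u$ are at most $x_u$, while $a_v$ and $b_v$ are at least $x_v$. So $S_u$ meets $T_v$ exactly when $a_u\ge c_v$, and $S_v$ meets $T_u$ exactly when $b_u\ge d_v$. This is~\eqref{eq:numbers}. For the same reason, $R_u$ meets $R_v$ exactly when both inequalities hold. Finally, if a rectangle $[c,a]\times[d,b]$ contains $(x,x)$, then $[d,a]$ and $[c,b]$ are intervals that both contain $x$.
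\end{proof}

The next lemma is a form of M\"uller's observation that interval bigraphs have no long induced cycles~\cite{muller}. We include a proof.

\begin{lemma}\label{lem:digon}
In a reflexive interval digraph, a set of vertices that contains no digon is acyclic.
\end{lemma}
\begin{proof}
Suppose that the set contains a directed cycle, and let $v_1v_2\cdots v_k$ be a shortest one. Then $k\ge3$ and the cycle has no chord. Consider the cyclic sequence of intervals
$$T_{v_1},S_{v_1},T_{v_2},S_{v_2},\ldots,T_{v_k},S_{v_k}.$$
An interval $S_{v_i}$ meets an interval $T_{v_j}$ exactly when the two are consecutive in this sequence.

Let $J$ be a member of the sequence with the smallest right end-point. Its two neighbours $J'$ and $J''$ both contain $r(J)$, and we may assume that $r(J')\le r(J'')$. Let $K$ be the other neighbour of $J'$. Then $l(K)\le r(J')\le r(J'')$ and $l(J'')\le r(J)\le r(K)$, so $K$ meets $J''$. One of $K$ and $J''$ is an interval $S_{v_i}$ and the other is an interval $T_{v_j}$. Since $2k\ge6$, they are not consecutive, which is a contradiction.
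\end{proof}

\begin{corollary}\label{cor:rect}
The feedback vertex sets of a reflexive interval digraph are exactly the vertex covers of the intersection graph of the rectangles $R_v$.
\end{corollary}

Lemma~\ref{lem:digon} does not extend to all digraphs with a nested ordering. For example, the natural ordering of a directed cycle is nested.

\section{An algorithm for linear bi-mim-width 2}\label{sec:algorithm}

By Observation~\ref{obs:strong}, it is enough to consider a digraph $G$ with a nested ordering. We take $V(G)=\{1,\ldots,n\}$ in this order, and fix numbers $a_v,b_v,c_v,d_v\in\{1,\ldots,2n\}$ as in Theorem~\ref{thm:ordering}. Each vertex $v$ has a weight $w(v)\ge0$, and we look for an acyclic set of maximum weight.

\subsection{Certificates for acyclic sets}

A \emph{table} is an array of cells $(x,y)$, with columns $x=0,\ldots,n$ and any number of rows $y=1,2,\ldots$, numbered from bottom to top. Each cell carries a \emph{label} $(\alpha(x,y),\beta(x,y))\in\{0,\ldots,2n\}^2$.

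\begin{definition}
A table is \emph{monotone} if $\alpha$ and $\beta$ are non-decreasing in $x$, $\alpha$ is non-increasing in $y$, and $\beta$ is non-decreasing in $y$. Row $y$ \emph{accepts} the vertex $v$ if
$$\alpha(v-1,y)<c_v,\qquad\beta(v-1,y)<d_v,\qquad\alpha(v,y)\ge a_v,\qquad\beta(v,y)\ge b_v .$$
The table accepts $v$ if one of its rows does.
\end{definition}

\begin{lemma}\label{lem:sound}
The set of vertices accepted by a monotone table is acyclic.
\end{lemma}
\begin{proof}
For each accepted vertex $v$, choose a row $y_v$ that accepts it. Let $u<v$ be accepted vertices. If $y_u\ge y_v$, then
$$a_u\le\alpha(u,y_u)\le\alpha(v-1,y_v)<c_v,$$
and so $(u,v)\notin E(G)$. If $y_u\le y_v$, then
$$b_u\le\beta(u,y_u)\le\beta(v-1,y_v)<d_v,$$
and so $(v,u)\notin E(G)$. Thus every arc between accepted vertices leads to a strictly higher row.
\end{proof}

A \emph{tile} is the set of cells in an interval of columns and an interval of rows. We say that a labelling of a set of cells \emph{uses at most $k$ tiles} if the set can be partitioned into at most $k$ tiles, on each of which the label is constant. Note that replacing a row by several copies of itself preserves monotonicity, the set of accepted vertices, and any bound on the number of tiles.

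\begin{lemma}\label{lem:complete}
For every acyclic set $S$, there is a monotone table with $2|S|+1$ rows that accepts all vertices of $S$ and uses at most $5|S|+1$ tiles.
\end{lemma}
\begin{proof}
Fix a linear order $\prec$ on $S$ such that $u\prec v$ for every arc $(u,v)$ of $G[S]$. We construct the columns from left to right. When column $x$ has been constructed, we have a monotone table on the columns $0,\ldots,x$ that accepts all vertices $v\in S$ with $v\le x$. We also have a map $\varphi$ from $\{u\in S\colon u>x\}$ to the rows, which is non-decreasing with respect to $\prec$ and satisfies
\begin{equation}\label{eq:invariant}
\alpha(x,\varphi(u))<c_u\qquad\text{and}\qquad\beta(x,\varphi(u))<d_u .
\end{equation}
For $x=0$, we take a single row with label $(0,0)$, which is one tile.

Suppose that column $v-1$ has been constructed. If $v\notin S$, we let column $v$ be a copy of column $v-1$ and extend the tiles into it. So let $v\in S$.

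Replace the row $\varphi(v)$ by three copies, and let $p$ be the middle one. Any other vertex $u$ that was mapped to this row is now mapped to the lower copy if $u\prec v$, and to the upper copy if $v\prec u$. For all $u\in S$ with $u>v$, we then have $\varphi(u)<p$ if $u\prec v$, and $\varphi(u)>p$ if $v\prec u$. Denote the label of row $y$ in column $v-1$ by $(\alpha(y),\beta(y))$, and let
$$a^*=\max\{a_v,\alpha(p)\}\qquad\text{and}\qquad b^*=\max\{b_v,\beta(p)\}.$$
Let $i$ be the lowest row with $\alpha(i)\le a^*$, and let $j$ be the highest row with $\beta(j)\le b^*$. Because of the two outer copies, we have $i<p<j$. In column $v$, give row $y$ the label
$$\begin{cases}
(a^*,\beta(i)) & \text{if } y=i,\\
(a^*,b^*) & \text{if } i<y<j,\\
(\alpha(j),b^*) & \text{if } y=j,\\
(\alpha(y),\beta(y)) & \text{otherwise.}
\end{cases}$$

We check that the table is still monotone. For $i\le y\le j$, we have $\alpha(y)\le a^*$ and $\beta(y)\le b^*$, so no entry decreases from column $v-1$ to column $v$. Within column $v$, the first entry exceeds $a^*$ below row $i$, equals $a^*$ in the rows $i,\ldots,j-1$, and is unchanged and at most $a^*$ from row $j$ upwards. Hence it is non-increasing. Symmetrically, the second entry is non-decreasing. Row $p$ accepts $v$, by~\eqref{eq:invariant} and the definition of $a^*$ and $b^*$.

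Next we update $\varphi$. Let $u\in S$ with $u>v$. If the row $\varphi(u)$ is not among $i,\ldots,j$, then its label has not changed and we keep $\varphi(u)$. Otherwise there are two cases.
\begin{enumerate}
\item Suppose that $u\prec v$, so that $i\le\varphi(u)<p$. Since $(v,u)\notin E(G)$, we have $a_v<c_u$. Also $\alpha(p)\le\alpha(\varphi(u))<c_u$, and therefore $a^*<c_u$. Moreover $\beta(i)\le\beta(\varphi(u))<d_u$. We map $u$ to row $i$.
\item Suppose that $v\prec u$, so that $p<\varphi(u)\le j$. Since $(u,v)\notin E(G)$, we have $b_v<d_u$. Also $\beta(p)\le\beta(\varphi(u))<d_u$, and therefore $b^*<d_u$. Moreover $\alpha(j)\le\alpha(\varphi(u))<c_u$. We map $u$ to row $j$.
\end{enumerate}
The new map is non-decreasing and satisfies~\eqref{eq:invariant} for $x=v$.

It remains to count the tiles. Each tile that meets column $v-1$ and avoids the rows $i,\ldots,j$ is extended into column $v$. The cells of column $v$ in the rows $i,\ldots,j$ form three new tiles. The cells of column $v$ that are still uncovered form at most two more tiles, one directly below row $i$ and one directly above row $j$. Thus each vertex of $S$ adds two rows and at most five tiles.
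\end{proof}

\subsection{Finding the best table}

A \emph{window} of a rectangular grid is a set of four cells in two consecutive rows and two consecutive columns. Suppose that each window has a \emph{score} in $\mathbb Q\cup\{-\infty\}$, which is a given polynomial-time computable function of the labels of its cells. The score of a labelling of the grid is the sum of the scores of the windows. In the running times below, arithmetic operations have unit cost.

\begin{lemma}\label{lem:grid}
Suppose that the numbers of rows and columns are between 2 and $N$, and that there are at most $N^2$ labels. For $k\ge1$, one can find in time $N^{O(\sqrt k)}$ a labelling whose score is at least that of every labelling that uses at most $k$ tiles.
\end{lemma}
\begin{proof}
We regard cells as closed unit squares. Two cells lie in a common window exactly when they touch, that is, when they have a point in common.

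We describe a recursive procedure. It receives a set $U$ of cells, an integer $k\ge0$, and the labels of all cells outside $U$ that touch $U$. It returns a labelling of $U$. The \emph{value} of a labelling of $U$ is the total score of the windows that meet $U$. We guarantee that the returned labelling has value at least that of every labelling of $U$ that uses at most $k$ tiles. The lemma is the case where $U$ is the whole grid.

If $k=0$, return any labelling. Otherwise, try every family of at most $26\sqrt k$ disjoint tiles contained in $U$, with every choice of one label for each tile. Partition the remaining cells of $U$ into their components $U_1,\ldots,U_t$ under the relation of touching. Label each $U_i$ by a recursive call with parameter $\lfloor 2k/3\rfloor$. Return the best labelling of $U$ found over all choices.

The number of choices is $N^{O(\sqrt k)}$, and each leads to at most $N^2$ recursive calls. Since $\sum_{i\ge0}\sqrt{(2/3)^ik}=O(\sqrt k)$, the total running time is $N^{O(\sqrt k)}$.

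We prove the guarantee by induction on $k$. It is trivial for $k=0$. Let $k\ge1$, and let $\lambda$ be a labelling of $U$ that is constant on the tiles of a partition $\mathcal T$ with $|\mathcal T|\le k$. Define a graph $P$ whose vertices are the tiles of $\mathcal T$ and the points that are corners of these tiles. Two tiles are adjacent if they share a segment of positive length, and a point is adjacent to every tile that contains it.

The graph $P$ has at most $5k$ vertices. It is planar: place each tile vertex at the centre of its tile, and draw the edges through straight segments from the centres to the boundaries. By the separator theorem of Lipton and Tarjan~\cite{lt}, applied with weight $1/k$ on each tile and weight 0 on each point, there is a set $X$ of at most $\sqrt{40k}$ vertices such that every component of $P-X$ contains at most $2k/3$ tiles. Let $\mathcal X$ consist of the tiles in $X$ and the tiles that contain a point of $X$. A point lies in at most four tiles, so $|\mathcal X|\le4\sqrt{40k}\le26\sqrt k$.

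Two tiles that touch share either a segment or a corner. Hence two touching tiles of $\mathcal T\setminus\mathcal X$ lie in the same component of $P-X$. Consider the moment when the procedure tries the family $\mathcal X$ with the labels given by $\lambda$. Each set $U_i$ is then a union of at most $\lfloor2k/3\rfloor$ tiles of $\mathcal T$. By induction, the recursive call does at least as well as $\lambda$ on the windows that meet $U_i$. No window meets two of the sets $U_i$, and every other window that meets $U$ has the same score as under $\lambda$. The guarantee follows.
\end{proof}

\begin{theorem}\label{thm:algorithm}
Given a digraph with non-negative vertex weights and an ordering of width at most 2, a feedback vertex set of minimum weight can be computed in time $2^{O(\sqrt n\log n)}$.
\end{theorem}
\begin{proof}
We treat the strong components separately, so we may assume that the ordering is nested. Consider tables with exactly $2n+1$ rows.

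In a monotone table, the rows that accept a vertex $v$ are consecutive. Indeed, the conditions $\alpha(v-1,y)<c_v$ and $\beta(v,y)\ge b_v$ are preserved when $y$ increases, and the other two conditions are preserved when $y$ decreases. The weight of the accepted set is therefore the sum of $w(v)$ over all pairs $(v,y)$ such that row $y$ accepts $v$ and either $y=1$ or row $y-1$ does not accept $v$.

Each term of this sum is determined by the labels in one window, and we add it to the score of that window. We give a window the score $-\infty$ if two of its cells violate monotonicity. A table then has finite score if and only if it is monotone, and in that case its score is the weight of the set that it accepts.

Let $S$ be an acyclic set of maximum weight. By Lemma~\ref{lem:complete}, after copying rows if necessary, some table with $2n+1$ rows has score at least $w(S)$ and uses at most $5n+1$ tiles. Lemma~\ref{lem:grid}, with $N=2n+1$ and $k=5n+1$, finds a table of score at least $w(S)$. The set that it accepts is acyclic by Lemma~\ref{lem:sound}, and its complement is the required feedback vertex set.
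\end{proof}

For a reflexive interval digraph, the ordering need not be supplied. An interval representation can be computed in polynomial time~\cite{muller}, and Lemma~\ref{lem:rect} then gives a nested ordering.

\section{Hardness results}\label{sec:hardness}

\subsection{Subdivision of a graph}

\begin{lemma}[\cite{poljak}]\label{lem:subdivide}
Replacing an edge $uv$ of a graph by a path $u,p,q,v$ with two new vertices increases $\tau$ by exactly 1. Any vertex cover of the new graph can be turned in polynomial time into a smaller vertex cover of the original graph.
\end{lemma}
\begin{proof}
A vertex cover of the original graph contains an end of $uv$, say $u$, and adding $q$ gives a vertex cover of the new graph. A vertex cover of the new graph contains $p$ or $q$. If it contains both, replace them by $u$. If it contains only one of them, say $q$, then it contains $u$ and we delete $q$.
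\end{proof}

For an undirected graph $H$, let $H'$ be obtained by applying this operation to every edge. We denote the new vertex next to $v$ on the edge $e$ by $v_e$, and call it a \emph{port} of $v$. If $e=uv$, then $u_e$ and $v_e$ are \emph{partners}. Thus $H'$ has an edge between each vertex and each of its ports, and an edge between any two partners. We have $\tau(H')=\tau(H)+|E(H)|$.

We use the following known results on the minimum vertex cover problem.
\begin{enumerate}
\item[(a)] On planar graphs, it is NP-complete~\cite{gjs} and has no $2^{o(\sqrt n)}$ time algorithm under the ETH (see~\cite[Chapter~14]{cygan}).
\item[(b)] On graphs of maximum degree at most 3, it is APX-hard~\cite{ak} and has no $2^{o(n)}$ time algorithm under the ETH~\cite{ipz,js}.
\end{enumerate}
If $H$ has maximum degree at most 3, then $|V(H')|\le4|V(H)|$ and $|E(H)|\le3\tau(H)$, so that $\tau(H')\le4\tau(H)$. By Lemma~\ref{lem:subdivide}, the map from $H$ to $H'$ is then an L-reduction of linear size. Hence (b) also holds for the graphs $H'$.

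\subsection{Reflexive interval digraphs}

A \emph{two-page embedding} of a graph places the vertices on a line, called the \emph{spine}, and draws each edge in one of the two half-planes, called \emph{pages}, without crossings.

\begin{lemma}\label{lem:pages}
Given a two-page embedding of $H$, one can construct in polynomial time a representation of a reflexive interval digraph whose digon graph is $H'$.
\end{lemma}
\begin{proof}
Replace each vertex $v$ on the spine by a short closed interval $I_v$, so that these intervals are disjoint. Pull apart the ends of the edges at $v$, without creating crossings, so that they end at distinct points of $I_v$. We identify the port $v_e$ with the point of $I_v$ at which $e$ ends. Then no two edges on the same page have ports $s<t$ and $s'<t'$ with $s'<s<t'<t$.

Assign to $v\in V(H)$ the square $I_v\times I_v$. For an edge with ports $s<t$, assign segments to its ports as follows:
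$$\begin{array}{lll}
\text{first page:} & R_s=\{s\}\times[s,t], & R_t=[s,t]\times\{t\};\\
\text{second page:} & R_s=[s,t]\times\{s\}, & R_t=\{t\}\times[s,t].
\end{array}$$
All these rectangles meet the diagonal. We determine which pairs intersect.

The squares are pairwise disjoint. One coordinate is equal to $s$ on the whole segment $R_s$, and $R_s$ contains $(s,s)$. So $R_s$ meets the square of $v$ exactly when $s$ is a port of $v$. The segments of two partners meet.

Now consider segments that belong to different edges. If the edges are on different pages, then the segments lie on opposite sides of the diagonal and touch it at different points, so they are disjoint. If both edges are on the first page, then parallel segments lie on different lines. The segments $\{s\}\times[s,t]$ and $[s',t']\times\{t'\}$ meet only if $s'<s<t'<t$, which is excluded. The second page is symmetric.

The intersection graph of the rectangles is therefore $H'$, and Lemma~\ref{lem:rect} gives the required digraph.
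\end{proof}

\begin{theorem}\label{thm:interval}
The problem \DFVS{} is NP-complete on reflexive interval digraphs, even if an interval representation is given. Under the ETH, it cannot be solved on this class in time $2^{o(\sqrt n)}$. Consequently, the same holds for digraphs given with an ordering of width at most 2.
\end{theorem}
\begin{proof}
Membership in NP is clear. Let $H_0$ be a planar graph. Kaufmann and Wiese~\cite{kw} showed that one can find in polynomial time a two-page embedding of a graph obtained from $H_0$ by subdividing each edge at most once. Replace each subdividing vertex by two vertices that are consecutive on the spine, by pulling its two edges apart, and join these two vertices by an edge. We obtain a two-page embedding of a graph $H$ in which some number $h$ of the edges of $H_0$ are subdivided twice and the others are unchanged. By Lemma~\ref{lem:subdivide}, $\tau(H)=\tau(H_0)+h$.

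Let $G$ be the digraph obtained from $H$ by Lemma~\ref{lem:pages}. By Corollary~\ref{cor:rect}, the minimum size of a feedback vertex set of $G$ is
$$\tau(H')=\tau(H_0)+h+|E(H)|.$$
Since $H_0$ is planar, $G$ has $O(|V(H_0)|)$ vertices. The theorem now follows from (a) and Lemma~\ref{lem:rect}.
\end{proof}

\subsection{Larger widths}

Call a branch decomposition on a vertex set containing $V(H')$ \emph{paired} if any two partners are leaves with a common neighbour in the tree. Such a decomposition is easily constructed. Each of its cuts either has a single vertex on one side or separates no two partners.

\begin{theorem}\label{thm:ferrers}
The problem \DFVS{} is APX-hard, and under the ETH cannot be solved in time $2^{o(n)}$, on digraphs given with both a branch decomposition of width at most 2 and an ordering of width at most 3.
\end{theorem}
\begin{proof}
Let $H$ have maximum degree at most 3. Assign pairwise disjoint intervals $J_v$ of positive length to the vertices $v\in V(H)$. Assign to the ports of $v$ distinct points of $J_v$, regarded as degenerate intervals. Let $F$ be the digraph on $V(H')$ in which, for $x\ne y$,
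$$(x,y)\in E(F)\iff l(J_x)\le r(J_y).$$
Vertices with intersecting intervals form a digon of $F$. Any other two vertices are joined by a single arc, which goes from left to right. Let $G$ be obtained from $F$ by adding, for every two partners, the missing arc between them.

The digon graph of $G$ is $H'$, and every arc of $G$ that is not in a digon goes from left to right. So a set is acyclic in $G$ exactly when it contains no digon. In other words, the feedback vertex sets of $G$ are the vertex covers of $H'$. By (b), it only remains to bound the widths.

For any cut $(A,B)$, the out-neighbourhoods in $F$ of the vertices $x\in A$, restricted to $B$, are nested according to $l(J_x)$. Hence every cut has width at most 2 in $F$. It follows that a paired branch decomposition has width at most 2 in $G$.

Finally, take an ordering in which any two partners are consecutive. Each of its cuts is crossed by at most one arc of $E(G)\setminus E(F)$. Adding one arc increases the width of a cut by at most 1, so this ordering has width at most 3.
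\end{proof}

\subsection{Tournaments}

\begin{theorem}\label{thm:tournament}
The problem \DFVS{} is APX-hard, and under the ETH cannot be solved in time $2^{o(n)}$, on tournaments given with a branch decomposition of width at most 4.
\end{theorem}
\begin{proof}
Let $H$ have maximum degree at most 3. The \emph{block} of $v\in V(H)$ is the list consisting of $v$, then four new vertices called the \emph{buffers} of $v$, and then the ports of $v$. Concatenate the blocks in any order. Let $G$ be the tournament in which the edges of $H'$ are directed backwards in this list and all other pairs are directed forwards. It has $O(|V(H)|)$ vertices.

Every vertex cover of $H'$ is a feedback vertex set of $G$. Conversely, let $X$ be a feedback vertex set. Form $X'$ from $X$ by deleting all buffers, and by adding $v$ and its ports whenever all four buffers of $v$ were in $X$. Then $|X'|\le|X|$.

We claim that $X'$ is a vertex cover of $H'$. Consider an edge of $H'$. Its later end is a port of some vertex $v$, and its earlier end precedes the buffers of $v$. If all buffers of $v$ are in $X$, then this port is in $X'$. Otherwise the edge forms a directed triangle with a buffer outside $X$, so one of its ends is in $X$ and hence in $X'$. This proves the claim. By (b), it remains to bound the width.

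Take a paired branch decomposition, and let $(A,B)$ be one of its cuts that separates no two partners. An arc that crosses this cut never goes from a later block to an earlier one. Suppose that the arcs $(x_1,y_1),(x_2,y_2),(x_3,y_3)$ show that $\mim(A,B)\ge3$. Since $G$ is a tournament, $x_iy_ix_jy_j$ is a directed cycle whenever $i\ne j$. All arcs of these cycles cross the cut, so all six vertices lie in one block, say the block of $v$. One of the three cycles avoids $v$. This is impossible, because the block without $v$ induces a transitive tournament. Hence $\mim(A,B)\le2$, and likewise $\mim(B,A)\le2$.
\end{proof}

\section{Powers of digraphs}\label{sec:power}

In Theorem~\ref{thm:ferrers}, nested neighbourhoods concealed an arbitrary graph among the cycles of a digraph. They can also conceal one among its distances.

\begin{lemma}\label{lem:power}
Let $r\ge3$, and let $D$ be a digraph with at most $r-2$ arcs. There is a digraph $G$ of linear bi-mim-width at most 4 such that $D$ is an induced subdigraph of $G^r$.
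\end{lemma}
\begin{proof}
Number the arcs of $D$ as $e_1,\ldots,e_m$. We construct $G$ starting from the set $V(D)$ with no arcs. For $e_i=(u,v)$, add a directed path $P_i$ of length $i$ from $u$ to a new vertex $t_i$. Add also a directed path $Q_i$ of length $r-1-i$ from a new vertex $h_i$ to $v$. All internal vertices of these paths are new. Finally, add the arcs $(t_i,h_j)$ for all $j\le i$.

A directed path that joins two vertices of $D$ and has no internal vertex in $V(D)$ consists of some $P_i$, an arc $(t_i,h_j)$, and $Q_j$. Its length is $r+i-j$, which is at least $r$, with equality exactly when $i=j$. Therefore $G^r$ induces $D$ on $V(D)$.

Order $V(G)$ by treating the vertices $v\in V(D)$ in turn. First list the new vertices of the paths $Q_i$ that end at $v$, then $v$, and then the new vertices of the paths $P_i$ that start at $v$. The paths are listed one at a time, each in its own direction. Consider a cut of this ordering. The arcs $(t_i,h_j)$ have nested neighbourhoods, so they contribute at most 1 to the width in each direction. All other crossing arcs go forwards. Apart from at most one, they are incident with a single vertex of $D$, so they contribute at most 2. The width of the cut is thus at most 4.
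\end{proof}

\begin{theorem}\label{thm:power}
There is a constant $\varepsilon>0$ such that, for all sufficiently large $r$, some digraph $G$ of linear bi-mim-width at most 4 has a power $G^r$ of bi-mim-width at least $\varepsilon r$.
\end{theorem}
\begin{proof}
By the existence of expanders of bounded degree~\cite{hlw}, there is a graph $H$ of bounded degree, with $\Theta(r)$ vertices and at most $(r-2)/2$ edges, in which every cut with at least a third of the vertices on each side is crossed by $\Omega(r)$ edges. Let $D$ be obtained from $H$ by replacing each edge with a digon.

Every branch decomposition of $D$ has a cut with at least a third of the vertices on each side. As the degrees are bounded, the edges crossing this cut contain an induced matching of size $\Omega(r)$. Hence $D$ has bi-mim-width $\Omega(r)$, and so does the digraph $G^r$ given by Lemma~\ref{lem:power}.
\end{proof}

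\section{Conclusion}\label{sec:conclusion}

We have determined the complexity of \DFVS{} for every bound on the bi-mim-width and on the linear bi-mim-width. Nested neighbourhoods along a single ordering lead to polynomial-time algorithms for kernels and absorbing sets. For feedback vertex sets, they lead to a planar structure, with the NP-completeness and the subexponential running time that are typical of planar problems. Some proper subclasses are easier. In \emph{interval nest digraphs}, where $T_v\subseteq S_v$ for all $v$, a largest set without digons can be computed in polynomial time from a representation~\cite{fjj}. By Lemma~\ref{lem:digon}, its complement is a minimum feedback vertex set.

Several questions remain. Our upper and lower bounds for linear bi-mim-width 2 differ by a factor of $\log n$ in the exponent. Theorem~\ref{thm:algorithm} also needs the ordering as input, except for reflexive interval digraphs. We do not know whether \DFVS{} has a polynomial-time approximation scheme for linear bi-mim-width 2, or a constant-factor approximation algorithm for every fixed bi-mim-width.

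\begin{thebibliography}{99}
\bibitem{ak} P. Alimonti and V. Kann. Some APX-completeness results for cubic graphs. \emph{Theoret. Comput. Sci.}, 237:123--134, 2000.
\bibitem{bai} T. Bai, Y. Cao, and M. Xiao. Feedback set problems on bounded-degree (planar) graphs. arXiv:2605.11407, 2026.
\bibitem{belmonte} R. Belmonte and M. Vatshelle. Graph classes with structured neighborhoods and algorithmic applications. \emph{Theoret. Comput. Sci.}, 511:54--65, 2013.
\bibitem{bdj} B. Bergougnoux, J. Dreier, and L. Jaffke. A logic-based algorithmic meta-theorem for mim-width. In \emph{Proc. SODA}, 2023.
\bibitem{bk} B. Bergougnoux and M. M. Kant\'e. More applications of the $d$-neighbor equivalence: acyclicity and connectivity constraints. \emph{SIAM J. Discrete Math.}, 35:1881--1926, 2021.
\bibitem{chen} J. Chen, Y. Liu, S. Lu, B. O'Sullivan, and I. Razgon. A fixed-parameter algorithm for the directed feedback vertex set problem. \emph{J. ACM}, 55(5), 2008.
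\bibitem{correa} J. Correa, L. Feuilloley, P. P\'erez-Lantero, and J. A. Soto. Independent and hitting sets of rectangles intersecting a diagonal line: algorithms and complexity. \emph{Discrete Comput. Geom.}, 53:344--365, 2015.
\bibitem{cygan} M. Cygan, F. V. Fomin, \L. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, and S. Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.
\bibitem{fhj} M. C. Francis, P. Hell, and D. Jacob. On the kernel and related problems in interval digraphs. arXiv:2107.08278, 2021.
\bibitem{fjj} M. C. Francis, D. Jacob, and S. Jana. Uniquely restricted matchings in interval graphs. \emph{SIAM J. Discrete Math.}, 32:148--172, 2018.
\bibitem{gjs} M. R. Garey, D. S. Johnson, and L. Stockmeyer. Some simplified NP-complete graph problems. \emph{Theoret. Comput. Sci.}, 1:237--267, 1976.
\bibitem{hlw} S. Hoory, N. Linial, and A. Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.}, 43:439--561, 2006.
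\bibitem{ipz} R. Impagliazzo, R. Paturi, and F. Zane. Which problems have strongly exponential complexity? \emph{J. Comput. System Sci.}, 63:512--530, 2001.
\bibitem{jktfvs} L. Jaffke, O. Kwon, and J. A. Telle. Mim-width II. The feedback vertex set problem. \emph{Algorithmica}, 82:118--145, 2020.
\bibitem{jkt} L. Jaffke, O. Kwon, and J. A. Telle. Classes of intersection digraphs with good algorithmic properties. In \emph{Proc. STACS}, 2022. arXiv:2105.01413.
\bibitem{js} D. S. Johnson and M. Szegedy. What are the least tractable instances of max independent set? In \emph{Proc. SODA}, pages 927--928, 1999.
\bibitem{karp} R. M. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, pages 85--103. Plenum, 1972.
\bibitem{kw} M. Kaufmann and R. Wiese. Embedding vertices at points: few bends suffice for planar graphs. \emph{J. Graph Algorithms Appl.}, 6:115--129, 2002.
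\bibitem{lt} R. J. Lipton and R. E. Tarjan. A separator theorem for planar graphs. \emph{SIAM J. Appl. Math.}, 36:177--189, 1979.
\bibitem{lsx} D. Lokshtanov, S. Saurabh, and J. Xue. Single-exponential algorithms for directed feedback vertex set on planar digraphs. arXiv:2609.32728, 2026.
\bibitem{mp} D. Marx and M. Pilipczuk. Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams. \emph{ACM Trans. Algorithms}, 18(2), 2022.
\bibitem{modak} S. Modak. A 2-approximation for directed feedback vertex set in locally semicomplete and quasi-transitive digraphs. arXiv:2609.19129, 2026.
\bibitem{muller} H. M\"uller. Recognizing interval digraphs and interval bigraphs in polynomial time. \emph{Discrete Appl. Math.}, 78:189--205, 1997.
\bibitem{poljak} S. Poljak. A note on stable sets and colorings of graphs. \emph{Comment. Math. Univ. Carolin.}, 15:307--309, 1974.
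\bibitem{razgon} I. Razgon. Computing minimum directed feedback vertex set in $O^*(1.9977^n)$. In \emph{Proc. ICTCS}, pages 70--81, 2007.
\bibitem{speckenmeyer} E. Speckenmeyer. On feedback problems in digraphs. In \emph{Proc. WG 1989}, LNCS 411, pages 218--231, 1990.
\bibitem{vatshelle} M. Vatshelle. \emph{New Width Parameters of Graphs}. PhD thesis, University of Bergen, 2012.
\end{thebibliography}
\end{document}
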